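\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}

\title{Deterministic Worst-Case Dynamic Matching by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss [ITCS'2022] proved that a $(2+\eps)$-approximate maximum matching of a fully dynamic graph can be maintained deterministically in $O_\eps(\log^7 n)$ worst-case update time. We give a short proof of this theorem, with update time $O(\eps^{-1}\log^2 n+\eps^{-3})$. The algorithm keeps $O(\log n)$ edge sets with geometrically decreasing degree bounds. Each is rebuilt in the background from the one above it: split that set along Euler tours, keep the half containing fewer deleted edges, and add edges greedily. No fractional matching, batching scheme or other dynamic matching algorithm is used.

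The same background rebuilding gives a short proof of the second result of Kiss, a $(3/2+\eps)$-approximation in $\hat O(\sqrt n)$ worst-case update time. We obtain $O_\eps(\sqrt n)$, without vertex sparsification or expanders.
\end{abstract}

\section{Introduction}

In the dynamic matching problem a graph $G$ on $n$ vertices changes by edge insertions and deletions, and an algorithm has to keep a matching $M$ of the current graph. The matching is $\alpha$-approximate if $\alpha|M|\ge\mu(G)$, where $\mu(G)$ is the size of a maximum matching. An amortized bound on the update time limits the average cost of an update, while a worst-case bound limits the cost of every single one.

Deterministic $(2+\eps)$-approximation in polylogarithmic amortized time goes back to Bhattacharya, Henzinger and Nanongkai \cite{BHN16}. In the worst case the best bound was $O_\eps(\sqrt n)$ \cite{RSW} until Kiss \cite{Kiss} reduced it to $O_\eps(\log^7 n)$. Our main purpose is to give an elementary proof of his theorem, in the following stronger form.

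\begin{theorem}\label{th:two}
A $(2+\eps)$-approximate maximum matching of a fully dynamic graph can be maintained deterministically in worst-case update time $O(\eps^{-1}\log^2 n+\eps^{-3})$.
\end{theorem}

The proof in \cite{Kiss} is the only earlier one we know of. It starts from a dynamic fractional matching algorithm and the rounding procedure of Bhattacharya and Kiss \cite{BK}. It modifies the rounding to handle batches, and converts batch guarantees into worst-case ones by running copies that roll back and replay updates. It then merges the outputs of the copies using two further dynamic algorithms \cite{GP,SS}. Rounding was later simplified by Bhattacharya, Kiss, Sidford and Wajc \cite{BKSW}, but their bounds are amortized and they still need a dynamic fractional matching.

Our proof consists of Sections~\ref{sec:workers} and~\ref{sec:two}. Its outside ingredients are Euler tours, Vizing's theorem, a static approximate matching algorithm and a search tree. The method also gives the second result of \cite{Kiss}. Below, $m$ is an upper bound on the number of edges.

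\begin{theorem}\label{th:three}
A $(3/2+\eps)$-approximate maximum matching of a fully dynamic graph can be maintained deterministically in worst-case update time $O_\eps(\sqrt n)$. More generally, for any integers $\beta,k\ge1$, worst-case update time
\[
O_\eps\Big(\frac{\min\{n,\,m/k\}}{\beta}+\beta+\log n\Big)
\]
suffices to maintain a matching that is $(3/2+\eps)$-approximate whenever $\mu(G)\ge k$.
\end{theorem}

The first bound implies the deterministic $\hat O(\sqrt n)$ and randomized $\tilde O(\sqrt n)$ bounds of \cite{Kiss}. It was obtained before by Grandoni, Schwiegelshohn, Solomon and Uzrad \cite{GSSU}, who in fact reach $O_\eps(m^{1/4})$. They repair a sparsifier along alternating paths after each update, keep approximate degrees at the neighbours of each vertex, and run the algorithm of \cite{GP} on top. We only repeat two static computations.

Taking $k=\lceil\delta n\rceil$ gives $\mu(G)\le(3/2+\eps)|M|+\delta n$ at all times, in update time $O_\eps(\frac{m}{\delta n\beta}+\beta+\log n)$. Theorem~1.2 of \cite{Kiss} also lists the bound $\hat O(\frac{m}{n\beta}+\beta)$ with no additive error. For $\beta\ge\sqrt n$ this follows from Theorem~\ref{th:three}. For smaller $\beta$ we prove only the forms just stated. Read for all $\beta$ and all graphs, that bound would give update time $n^{o(1)}$ after adding $n^2$ isolated vertices, which to our knowledge is an open problem. The argument in \cite{Kiss} also proves the trade-off with an additive error. It removes the error by contracting vertices, and contraction does not preserve the ratio $m/n$.

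\subsection{Techniques}

Choose edges of $G$ greedily subject to a degree bound $b$. The result has $O(b\mu(G))$ edges and contains a nearly $2$-approximate matching, even after $\eps b\mu(G)$ of its edges are deleted. For small $b$ such a set wears out quickly, and we cannot afford to rebuild it from $G$. So we rebuild it from the corresponding set for $2b$, which is larger only by a constant factor and lasts twice as long.

Deleted edges stay in these sets and continue to count towards degrees. An Euler split halves every degree, so a saturated vertex is saturated in both halves, and the edges rejected on its account never have to be read again. One of the halves contains at most half of the deleted edges. The number of deleted edges therefore halves together with $b$, and the errors of the levels add up instead of multiplying.

For worst-case bounds, each level is rebuilt over and over at a fixed number of steps per update. There are no thresholds that trigger a rebuild and no estimate of $\mu(G)$. When $\mu(G)$ is small the sets are small, so the rebuilds finish sooner.

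\subsection{Related Work}

The sets we maintain are a variant of the kernels of Bhattacharya, Henzinger and Italiano \cite{BHI}. Finding a matching in a kernel through Vizing's theorem is a known argument \cite{BHN16,ACCSW,BKSaW}. Hierarchies of Euler splits are used in \cite{BHN16,BK,BKSW} to round a separately maintained fractional matching. Closest in spirit to our halving step is the work of Chuzhoy, Khanna and Song \cite{CKS}, who maintain a maximal matching in $n^{1/2+o(1)}$ amortized time. They too begin with a greedy subgraph of bounded degree, use colour classes that have lost few edges, and refine their structure recursively. Background rebuilding appears in \cite{GP}, and one background process per level appears in dynamic set cover \cite{BHNW,SUZ}. What we add is the step that halves and refills a kernel, and the analysis of Section~\ref{sec:workers}.

Section~\ref{sec:three} stays closer to \cite{Kiss}. Its static procedure is a variant of his, with the potential function of \cite{BS16}. Its approximation lemma combines his damaged vertices with arguments of \cite{AB,Ber}. The simplification is to measure all errors against $\mu(G)$ rather than $n$, which makes vertex sparsification unnecessary.

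\section{Notations and Preliminaries}

We identify a graph with its edge set. For an edge $e=(u,v)$ let $\deg_H(e)=\deg_H(u)+\deg_H(v)$. The notations $O_\eps$, $\tilde O$ and $\hat O$ hide factors $\mathrm{poly}(1/\eps)$, $\mathrm{poly}(\log n,1/\eps)$ and $n^{o(1)}\mathrm{poly}(1/\eps)$ respectively. Constants in $O(\cdot)$ are absolute. We take $\eps$ sufficiently small and prove ratios $2+O(\eps)$ and $3/2+O(\eps)$; the theorems follow by rescaling $\eps$.

Let $G_t$ be the graph after $t$ updates, with $G_0=\emptyset$. Each insertion creates a new edge, even if its endpoints were adjacent in the past. Thus every $G_t$ is simple, but a set of edges from different times may contain parallel edges. We assume that a time stamp fits in a machine word, as it does for the polynomially long update sequences considered in \cite{Kiss}.

We keep a log of the updates, stamp each edge with its insertion and deletion times, and store the graph in a persistent balanced search tree \cite{ST}. This costs $O(\log n)$ worst-case time per update. For past times $r\le s$, we can then test $e\in G_s$ in time $O(1)$, list $G_s$ in time $O(1+|G_s|)$, and list the edges inserted at times $r+1,\dots,s$ in time $O(1+s-r)$.

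We use three classical facts. For completeness the first is proved in Appendix~\ref{app:split}.

\begin{lemma}[Euler split, see \cite{Gabow}]\label{lm:split}
A loopless multigraph $H$ can be partitioned in time $O(1+|H|)$ into two parts such that, in each part, every vertex $v$ has degree between $\deg_H(v)/2-1$ and $\deg_H(v)/2+1$.
\end{lemma}

\begin{lemma}[Vizing \cite{Vizing}]\label{lm:vizing}
A simple graph of maximum degree at most $d$ can be partitioned into $d+1$ matchings.
\end{lemma}

\begin{lemma}[\cite{MV,GT}]\label{lm:static}
A $(1+\eps)$-approximate maximum matching of a graph $H$ can be computed deterministically in time $O((1+|H|)/\eps)$.
\end{lemma}

\section{Background Rebuilds To Worst-Case Update Time}\label{sec:workers}

Our algorithms consist of \emph{workers}, each of which repeats a static computation called a \emph{job}. After every update the workers are served in a fixed order. A worker of \emph{speed} $R$ starts a new job if it is idle, and then executes the next $R$ steps of its job. If the job finishes, its output becomes the worker's \emph{result} and the worker is idle until the next update. The worst-case update time is therefore the sum of the speeds plus $O(\log n)$, up to a constant factor. It only remains to prove that the results are good.

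A job started at time $s$ works with $G_s$ and with the result that an earlier worker in the order holds at time $s$. It keeps reading that result even if a newer one appears. At time $0$ every result is the empty set, regarded as the output of a job started and finished at time $0$.

If $H$ is the output of a job started at time $r$, we say that $H$ \emph{dates from} $r$. For $s\ge r$ let
\[
H[s]=\{e\in G_s:\ e\in H \text{ or } e \text{ was inserted after time } r\}.
\]
This set can be listed in time $O(1+|H|+s-r)$, and $G_s\setminus H[s]\subseteq G_r\setminus H$.

\medskip
\textbf{For the analysis, fix the time $T$ at which the output is to be checked.} Let $\mu=\mu(G_T)$. We may assume $\mu\ge1$. For $b\ge1$ and $0\le t\le T$ define
\[
f_b(t)=b\mu+T-t .
\]
Then $f_b(t)\ge1$, and $f_{cb}(t)\le c f_b(t)$ for $c\ge1$. The algorithms do not know $T$ or $\mu$.

\begin{lemma}\label{lm:count}
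If $t\le T$ and $F\subseteq G_t$ has maximum degree at most $d$, then $|F|\le 2f_d(t)$.
\end{lemma}

\begin{proof}
At most $T-t$ edges of $F$ are missing from $G_T$. Each of the others meets one of the $2\mu$ endpoints of a maximum matching of $G_T$.
\end{proof}

\begin{lemma}\label{lm:age}
Let $0<\eta\le1$. Suppose that every job a worker starts at a time $s\le T$ takes at most $Cf_b(s)$ steps, and that its speed is $R\ge4C/\eta$. If its result at a time $t\le T$ dates from $s$, then $t-s\le\eta f_b(t)$, and hence $f_b(s)\le(1+\eta)f_b(t)$.
\end{lemma}

\begin{proof}
At times $s,\dots,t$ the worker ran only the job started at $s$ and possibly the next one, which is unfinished. It used all $R$ steps at each of these times except the one at which the first job finished. So $R(t-s)\le2Cf_b(s)$, which gives $t-s\le\frac\eta2\big(f_b(t)+t-s\big)$. Rearrange, using $\eta\le1$.
\end{proof}

\begin{lemma}\label{lm:output}
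Let $\alpha\le3$. Suppose that at every time $s\le T$ the result $H$ of some worker, dating from $r$, satisfies
\begin{enumerate}
\item[(i)] $|H|+s-r=O(f_b(s))$, and
\item[(ii)] $\mu(G_s)\le\alpha\,\mu(H[s])+O(\eps)\mu$ if $s\ge T-\eps\mu$.
\end{enumerate}
Then one more worker, of speed $O(b/\eps^2)$, maintains a matching of $G$ that is $(\alpha+O(\eps))$-approximate at time $T$.
\end{lemma}

\begin{proof}
The job started at time $s$ applies Lemma~\ref{lm:static} to $H[s]$. The maintained matching $M$ consists of the undeleted edges of the new worker's result; Appendix~\ref{app:store} describes how it is stored. By (i) the job takes $O(f_b(s)/\eps)=O((b/\eps)f_1(s))$ steps. By Lemma~\ref{lm:age} with $\eta=\eps$, the result at time $T$ dates from some $s\ge T-\eps\mu$. Hence $\mu(H[s])\le(1+\eps)(|M|+\eps\mu)$ and $\mu\le\mu(G_s)+\eps\mu$. Together with (ii) this gives $\mu\le\alpha(1+\eps)|M|+O(\eps)\mu$.
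\end{proof}

\section{$(3/2+\eps)$-Approximate Matching In $O_\eps(\sqrt n)$ Worst-Case Update Time}\label{sec:three}

This section is not needed for Theorem~\ref{th:two}. A single worker will repeatedly compute a relaxed version of the following sparsifier, and Lemma~\ref{lm:output} will extract a matching from it.

\subsection{Definition and Properties of a Loose EDCS}

\begin{definition}[\cite{BS15}]
A subgraph $H\subseteq G$ is a $(\beta,\lambda)$-EDCS of $G$ if $\deg_H(e)\le\beta$ for all $e\in H$ and $\deg_H(e)\ge(1-\lambda)\beta$ for all $e\in G\setminus H$.
\end{definition}

Like \cite{Kiss} and \cite{GSSU}, we rely on its basic static property.

\begin{lemma}[\cite{BS15,BS16}; Lemma 2.5 of \cite{AB}]\label{lm:edcs}
If $\eps<1/2$, $\lambda\le\eps/100$ and $\beta\ge32\lambda^{-3}$ is an integer, then every $(\beta,\lambda)$-EDCS $H$ of a graph $G$ satisfies $\mu(G)\le(3/2+\eps)\mu(H)$.
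\end{lemma}

From now on $\lambda=\eps/400$ and $\beta\ge\lambda^{-3}$ is an integer. Raising a smaller $\beta$ to this value does not affect the bound in Theorem~\ref{th:three}.

\begin{definition}
A subgraph $H\subseteq G$ of maximum degree at most $\beta$ is a \emph{$g$-loose EDCS} of $G$ if
\begin{itemize}
\item $\deg_H(e)\ge(1-\lambda)\beta$ for all $e\in G\setminus H$, and
\item there is $A\subseteq H$ with $|A|\le g$ such that $\deg_{H\setminus A}(e)\le\beta$ for all $e\in H\setminus A$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:loose}
If $H$ dates from $r$ and is a $g$-loose EDCS of $G_r$, then for all $s\ge r$
\[
\mu(G_s)\le(3/2+\eps)\,\mu(H[s])+\frac{2(g+s-r)}{\lambda\beta}.
\]
\end{lemma}

\begin{proof}
Let $F=(H\setminus A)\cap G_s$, so that $|H\setminus F|\le g+s-r$. At most $2(g+s-r)/(\lambda\beta)$ vertices meet more than $\lambda\beta$ edges of $H\setminus F$. Remove the edges at these vertices from a maximum matching of $G_s$, and call the remainder $M^*$. Let
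\[
U=\{e\in M^*:\deg_F(e)<(1-3\lambda)\beta\}.
\]
An edge of $M^*$ outside $H[s]$ lies in $G_r\setminus H$, so it has $\deg_F(e)\ge(1-\lambda)\beta-2\lambda\beta$. Hence $F\cup U\subseteq H[s]$.

Since $U$ is a matching, every $e\in F\cup U$ has $\deg_{F\cup U}(e)\le\beta+2$. Every other edge of $M^*$ has $\deg_{F\cup U}(e)\ge(1-3\lambda)\beta\ge(1-4\lambda)(\beta+2)$, as $\lambda\beta\ge2$. So $F\cup U$ is a $(\beta+2,4\lambda)$-EDCS of $F\cup M^*$, and Lemma~\ref{lm:edcs} gives $|M^*|\le(3/2+\eps)\mu(H[s])$.
\end{proof}

\subsection{Constructing a Loose EDCS}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{LooseEDCS$(G,K)$}\label{alg:edcs}
$H\leftarrow\emptyset$\;
\For{$j=1,\dots,K$}{
  scan $G\setminus H$, adding each edge $e$ to $H$ if currently $\deg_H(e)<(1-\lambda)\beta$\;
  let $A_j$ be the set of edges just added, and let $H_j$ be a copy of $H$\;
  scan $H$, removing each edge $e$ if currently $\deg_H(e)>\beta$\;
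}
\Return the $H_j$ for which $|A_j|$ is smallest\;
\end{algorithm}

\begin{lemma}\label{lm:construct}
Suppose that every subgraph of $G$ of maximum degree at most $\beta$ has at most $N$ edges. Then Algorithm~\ref{alg:edcs} returns a $\frac{2N}{\lambda K}$-loose EDCS of $G$ in time $O(K(1+|G|))$.
\end{lemma}

\begin{proof}
The time bound is immediate, and no vertex degree ever exceeds $\beta$. Degrees only rise during the first scan and only fall during the second. So $H_j$ is an $|A_j|$-loose EDCS, with $A=A_j$.

Let $\Phi=2\beta|H|-\sum_v\deg_H(v)^2$. It starts at $0$ and never exceeds $2\beta N$. Adding an edge with $\deg_H(e)=d<(1-\lambda)\beta$ raises $\Phi$ by $2\beta-2d-2\ge\lambda\beta$. Removing an edge with $\deg_H(e)=d\ge\beta+1$ raises it by $2d-2-2\beta\ge0$. Therefore $\sum_j|A_j|\le2N/\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}

\begin{proof}
Let $\eta=\eps\lambda$, $K=\lceil1/(\lambda\eta)\rceil$ and $D=\min\{n,m/k\}$. The job started at time $s$ is LooseEDCS$(G_s,K)$. Assume $\mu\ge k$ and write $f=f_\beta$. Lemma~\ref{lm:count} gives $|G_s|\le2f_n(s)\le2(1+n/\beta)f(s)$. Also $|G_s|\le m\le\frac{m}{k\beta}f(s)$. So the job takes $O(K(1+D/\beta)f(s))$ steps, and Lemma~\ref{lm:age} applies with speed $O(K(1+D/\beta)/\eta)=O(\eps^{-5}(1+D/\beta))$.

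Let $H$ be the result at a time $s\le T$, dating from $r$. Then $s-r\le\eta f(s)$ and $f(r)\le2f(s)$. By Lemma~\ref{lm:count}, we may take $N=4f(s)$ in Lemma~\ref{lm:construct}. Hence $|H|\le4f(s)$, and $H$ is an $8\eta f(s)$-loose EDCS of $G_r$. If $s\ge T-\eps\mu$ then $f(s)\le2\beta\mu$, so the additive term in Lemma~\ref{lm:loose} is at most $36\eps\mu$.

Lemma~\ref{lm:output} now applies with $b=\beta$ and $\alpha=3/2+\eps$. The update time is $O(\eps^{-5}(1+D/\beta)+\eps^{-2}\beta+\log n)$. For the first statement take $k=1$ and $\beta=\lceil\sqrt n\,\rceil$.
\end{proof}

\section{$(2+\eps)$-Approximate Matching In $O_\eps(\log^2 n)$ Worst-Case Update Time}\label{sec:two}

\subsection{Definition and Properties of a Kernel}

\begin{definition}
Let $b\ge3$ be an integer. A set of edges $H$ is a \emph{$b$-kernel} for $G$ if
\begin{itemize}
\item every vertex $v$ has $\deg_H(v)\le b+2$, and
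\item every edge of $G\setminus H$ has an endpoint $v$ with $\deg_H(v)\ge b-2$.
\end{itemize}
\end{definition}

We do not require $H\subseteq G$: a kernel may contain deleted edges, and they count towards its degrees.

\begin{lemma}\label{lm:kernel}
Let $H$ date from $r$ and be a $b$-kernel for $G_r$. Let $s\ge r$ and $g=|H\setminus G_s|$. Then
\[
\mu(G_s)\le\Big(2+\frac{10}{b-2}\Big)\mu(H[s])+\frac{2g}{b-2}.
\]
\end{lemma}

\begin{proof}
The set $S=\{v:\deg_H(v)\ge b-2\}$ covers every edge of $G_s\setminus H[s]$. By Lemma~\ref{lm:vizing}, partition $H\cap G_s$ into $b+3$ matchings. A vertex $v\in S$ is missed by $b+3-\deg_{H\cap G_s}(v)\le5+\deg_{H\setminus G_s}(v)$ of them. So one of the matchings misses at most $(5|S|+2g)/(b+3)$ vertices of $S$.

Extend it to a maximal matching $M$ of $H[s]$, and let $x$ be the number of vertices of $S$ that $M$ misses. Since $|S|\le2|M|+x$, we have $(b+3)x\le10|M|+5x+2g$, that is, $x\le(10|M|+2g)/(b-2)$. These $x$ vertices and the endpoints of $M$ cover $G_s$, so $\mu(G_s)\le2|M|+x$.
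\end{proof}

\subsection{Halving a Kernel}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Halve$(H,b,s)$}\label{alg:halve}
split $H$ into two parts by Lemma~\ref{lm:split}\;
$H'\leftarrow$ a part containing at most half of the edges of $H\setminus G_s$\;
scan $H[s]\setminus H'$, adding each edge to $H'$ if both its endpoints currently have degree less than $b$ in $H'$\;
\Return $H'$\;
\end{algorithm}

\begin{lemma}\label{lm:halve}
Let $H$ date from $r\le s$ and be a $2b$-kernel for $G_r$. In time $O(1+|H|+s-r)$, Algorithm~\ref{alg:halve} returns a $b$-kernel $H'$ for $G_s$ with $|H'\setminus G_s|\le\frac12|H\setminus G_s|$.
\end{lemma}

\begin{proof}
After the split all degrees are at most $(2b+2)/2+1=b+2$, and the scan raises no degree above $b$. Take an edge $e\in G_s$ that is not in the returned set $H'$. If $e\in H[s]$, the scan rejected it, so it has an endpoint of degree at least $b$ in $H'$. Otherwise $e\in G_r\setminus H$, so it has an endpoint of degree at least $2b-2$ in $H$. That endpoint has degree at least $(2b-2)/2-1=b-2$ in $H'$. Finally, the scan adds only edges of $G_s$, and every step takes linear time.
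\end{proof}

\subsection{Maintaining a Hierarchy of Kernels}

Set
\[
L=\lceil\log_2n\rceil,\qquad \eta=\frac{\eps}{2L},\qquad b_i=2^i\big(\lceil1/\eps\rceil+2\big)\quad(0\le i\le L).
\]
The result of level $L$ at time $t$ is $G_t$ itself, dating from $t$. It is a $b_L$-kernel for $G_t$ because $b_L\ge n$. Each level $i<L$ is a worker, and these are served in the order $L-1,\dots,0$. The job that level $i$ starts at time $s$ is Halve$(H,b_i,s)$, where $H$ is the result of level $i+1$ at time $s$. By Lemma~\ref{lm:halve}, every result of level $i$ is a $b_i$-kernel for the graph at the time it dates from.

Write $\phi_i=f_{b_i}$, and recall that $\phi_{i+1}\le2\phi_i$.

\begin{lemma}\label{lm:levels}
Give each of these workers speed $c/\eta$, for a sufficiently large absolute constant $c$. If $H'$ is the result of level $i$ at a time $t\le T$ and dates from $s$, then
\[
\text{(a) } t-s\le\eta\phi_i(t),\qquad
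\text{(b) } |H'\setminus G_t|\le2(L-i)\eta\,\phi_i(t),\qquad
\text{(c) } |H'|+t-s\le6\phi_i(t).
\]
\end{lemma}

\begin{proof}
At any level (c) follows from (a) and (b). Indeed, $t-s$ and $|H'\setminus G_t|$ are then at most $\phi_i(t)$ each, and $|H'\cap G_t|\le4\phi_i(t)$ by Lemma~\ref{lm:count}, as $b_i+2\le2b_i$.

We prove (a) and (b) by downward induction on $i$. For $i=L$ their left-hand sides are zero. Let $i<L$. By Lemma~\ref{lm:halve} and (c) for level $i+1$, a job of level $i$ started at any time $s'\le T$ takes $O(\phi_{i+1}(s'))=O(\phi_i(s'))$ steps. Lemma~\ref{lm:age} gives (a), and also $\phi_{i+1}(s)\le2\phi_i(s)\le2(1+\eta)\phi_i(t)$.

Let $H$ be the result of level $i+1$ at time $s$. By Lemma~\ref{lm:halve}, (a), and (b) for level $i+1$,
\begin{align*}
|H'\setminus G_t|&\le(t-s)+\tfrac12|H\setminus G_s|\\
&\le\eta\phi_i(t)+(L-i-1)\eta\,\phi_{i+1}(s)\\
&\le\big(1+2(L-i-1)(1+\eta)\big)\eta\,\phi_i(t)\ \le\ 2(L-i)\eta\,\phi_i(t).
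\end{align*}
The last step uses $2L\eta\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}

\begin{proof}
Apply Lemma~\ref{lm:output} to level $0$, with $b=b_0$. Condition (i) is Lemma~\ref{lm:levels}(c). For (ii), let $H$ be the result of level $0$ at a time $s$ with $T-\eps\mu\le s\le T$. Lemma~\ref{lm:levels}(b) gives $|H\setminus G_s|\le\eps\phi_0(s)\le2\eps b_0\mu$. Since $b_0-2\ge1/\eps$ and $b_0\le2(b_0-2)$, Lemma~\ref{lm:kernel} yields
\[
\mu(G_s)\le(2+10\eps)\,\mu(H[s])+8\eps\mu .
\]
So the matching is $(2+O(\eps))$-approximate at time $T$, and $T$ was arbitrary. There are $L$ workers of speed $O(L/\eps)$ and one of speed $O(b_0/\eps^2)$, so every update takes time $O(\eps^{-1}\log^2n+\eps^{-3})$.
\end{proof}

\section{Open Questions}

\textbf{Removing a Logarithm}: One factor of $\log n$ in Theorem~\ref{th:two} counts the levels, and the other comes from sharing the error among them. Can the worst-case time be brought down to the amortized $O_\eps(\log n)$ of \cite{BKSW}?

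\medskip\noindent
\textbf{Halving Other Sparsifiers}: Lemma~\ref{lm:halve} works because a saturated vertex stays saturated at all lower levels. Repairing an EDCS can lower degrees, and then discarded edges may be needed again. Is there a sparsifier with ratio below $2$ that can be halved and refilled?

\appendix

\section{Proof of Lemma~\ref{lm:split}}\label{app:split}

\begin{proof}
Join a new vertex $z$ to every vertex of odd degree, so that all degrees become even. In each component take an Euler tour, starting at $z$ if the component contains it. Assign the edges of each tour alternately to the two parts, and then discard the edges at $z$. Every passage through a vertex gives one of its edges to each part. So the two degrees of a vertex $v\ne z$ differ by at most $1$ if $v$ is in the component of $z$, and by at most $2$ otherwise.
\end{proof}

\section{Implementation Details for Section~\ref{sec:workers}}\label{app:store}

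Each worker has private arrays indexed by the vertices, allocated once at the start. A job resets the entries it touched before it finishes, so it never spends time on isolated vertices. Results are stored as lists that are not modified afterwards. We make no attempt to save space.

The matching $M$ of Lemma~\ref{lm:output} is kept in one of two buffers, each consisting of a doubly linked edge list and an array pointing from each matched vertex to its edge. Every deletion from $G$ removes the edge from both buffers in $O(1)$ time. A job ends by clearing the inactive buffer, copying into it those edges of its matching that are still present, and exchanging the roles of the buffers. When the job starts at time $s$, the inactive buffer holds a matching of $G_s$. By Lemma~\ref{lm:count} clearing it takes $O(f_1(s))$ steps, which is within the bound used for the job. Thus at all times $M$ is available as a list, and the partner of a vertex can be found in $O(1)$ time.

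\end{document}
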